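\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\B}{{\rm B}}
\newcommand{\U}{{\rm U}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\ib}{\mathbf{i}}
\newcommand{\ot}{\otimes}
\newcommand{\te}{\widetilde e}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
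\newtheorem{remark}[thm]{Remark}

\title{\Large\bf Parabolic induction and submodules\\ of Verma modules for Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Y(\ag)$ be the Yangian of a simple Lie algebra $\ag$. We prove an
irreducibility criterion for the $\Y(\ag)$-module parabolically induced from an
arbitrary irreducible module over any standard Levi subalgebra. For the Cartan
subalgebra it is the criterion of Billig, Futorny and Molev. We also show that
the submodule lattice of a Verma module depends only on the rational components
of its highest weight, find all its irreducible subquotients, and prove that it
is a Noetherian module.
\end{abstract}

\section{Introduction}\label{sec:int}

Let $\ag$ be a complex simple Lie algebra with simple roots $\alpha_i$, $i\in I$,
and let $\Y(\ag)$ be its Yangian, with the generators $e_i^{(r)},h_i^{(r)},f_i^{(r)}$
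of Drinfeld~\cite{D}; see Section~\ref{sec:def}. Each tuple
$\mu=(\mu_i(u))_{i\in I}$ of series in $1+u^{-1}\CC[[u^{-1}]]$ is the highest weight
of a Verma module $M(\mu)$, with highest vector $1_\mu$ and irreducible quotient
$L(\mu)$. Call a series {\it rational\/} if it is the expansion of a rational
function at infinity, and put
\[
J(\mu)=\{i\in I\mid \mu_i(u)\text{ is rational}\}.
\]
Billig, Futorny and Molev~\cite{BFM} proved that $M(\mu)$ is irreducible exactly
when $J(\mu)=\varnothing$, and that $L(\mu)$ has finite-dimensional weight
subspaces exactly when $J(\mu)=I$.

We first extend their irreducibility criterion to all parabolically induced
modules. A subset $J\subset I$ defines a Levi subalgebra $\lv\subset\ag$. Let
$\Y(\lv)$ be the subalgebra of $\Y(\ag)$ generated by all $h_i^{(r)}$ and by the
$e_j^{(r)},f_j^{(r)}$ with $j\in J$. Every $\Y(\lv)$-module $V$ gives rise to an
induced $\Y(\ag)$-module $\Ind V$, in which the $e_i^{(r)}$ with $i\notin J$
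annihilate $V$. For $i\notin J$ the vectors $e_i=e_i^{(0)}$ and $f_i=f_i^{(0)}$
generate simple $\lv$-submodules $\mg_i^+$ and $\mg_i^-$ of $\ag$. Choose bases
$\{E_p\}$ and $\{F_p\}$ of these modules, dual under the invariant form with
$(e_i,f_i)=1$. There is a unique $\lv$-homomorphism $\mg_i^+\to\Y(\ag)$,
$E\mapsto E^{(r)}$, taking $e_i$ to $e_i^{(r)}$. Let $H_i(u)$ be the square matrix
with the entries
\begin{equation}\label{Hpq}
H_{pq}(u)=\delta_{pq}+\sum_{r\geqslant0}\,[E_p^{(r)},F_q]\,u^{-r-1}.
\end{equation}
These entries belong to $\Y(\lv)[[u^{-1}]]$.

\begin{thm}\label{thm:ind}
Let $V$ be any irreducible $\Y(\lv)$-module. Then $\Ind V$ is reducible if and
only if there are an index $i\notin J$ and nonzero columns $P(u)$, $Q(u)$ with
entries in $V[u]$ such that
\begin{equation}\label{HQP}
H_i(u)\,Q(u)=P(u).
\end{equation}
If $\Ind V$ is reducible, then it has infinite length.
\end{thm}

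The proof is given in Section~\ref{sec:irr}. The module $V$ need not be a highest
weight module, or even a weight module. For $J=\varnothing$ equation \eqref{HQP}
reads $\mu_i(u)Q(u)=P(u)$, and we recover \cite[Theorem~1.1]{BFM}. If $V$ is a
weight module with finite-dimensional weight subspaces, the condition again
reduces to rationality of scalar series (Corollary~\ref{cor:locfin}).

The next two theorems describe what happens when $M(\mu)$ is reducible. Put
$M_J(\mu)=\Y(\lv)1_\mu$. This is the Verma module over $\Y(\lv)$, and we denote its
irreducible quotient by $L_J(\mu)$.

\begin{thm}\label{thm:lat}
The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $J$ contains $J(\mu)$.
\item[\rm(ii)] The map $K\mapsto K\cap M_J(\mu)$ is an isomorphism from the lattice
of $\Y(\ag)$-submodules of $M(\mu)$ onto the lattice of $\Y(\lv)$-submodules of
$M_J(\mu)$.
\item[\rm(iii)] $L(\mu)\cong\Ind L_J(\mu)$.
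\end{enumerate}
\end{thm}

Here too the case $J=\varnothing$ is \cite[Theorem~1.1]{BFM}. As a consequence we
determine, for every $\mu$, which weight subspaces of $L(\mu)$ are
finite-dimensional (Corollary~\ref{cor:wt}). This refines
\cite[Theorem~1.2]{BFM}.

Let $(d_ia_{ij})$ be the symmetrized Cartan matrix, and set
\[
d_{ij}=\frac{d_ia_{ij}}2,\qquad \rho_{ij}(u)=\frac{u-d_{ij}}{u+d_{ij}}.
\]

\begin{thm}\label{thm:sub}
Let $\mu$ be an arbitrary highest weight.
\begin{enumerate}
\item[\rm(i)] The irreducible subquotients of $M(\mu)$ are exactly the modules
$L(\nu)$ with
\begin{equation}\label{nu}
\nu_i(u)=\mu_i(u)\prod_{a=1}^k\rho_{i\,i_a}(u-z_a),\qquad i\in I,
\end{equation}
where $k\geqslant0$, $i_1,\dots,i_k\in J(\mu)$ and $z_1,\dots,z_k\in\CC$. Those with
$k\geqslant1$ have infinite multiplicity.
\item[\rm(ii)] $\Hom_{\Y(\ag)}(M(\nu),M(\mu))=0$ whenever $\nu\ne\mu$.
\item[\rm(iii)] Every submodule of $M(\mu)$ is finitely generated.
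\end{enumerate}
\end{thm}

Infinite multiplicity means that the module occurs arbitrarily many times among
the factors of finite chains of submodules. Parts (i) and (ii) contrast with the
Bernstein--Gelfand--Gelfand theorem for $\ag$, according to which every
composition factor of a Verma module is the quotient of a Verma submodule.
Theorems~\ref{thm:lat} and~\ref{thm:sub} are proved in Sections~\ref{sec:sub}
and~\ref{sec:acc}. They also hold for all shifted Yangians
(Remark~\ref{rem:shift}).

Much of the work after \cite{BFM} concerns rational highest weights and the
category $\mathcal O$, which does not contain the Verma modules. See Mukhin and
Young~\cite{MY} for quantum affine algebras, and Hernandez and Zhang~\cite{HZ},
who prove that tensor products of irreducible modules in this category over
shifted Yangians have finite length. For shifted quantum loop algebras,
Hernandez and Negu\c t~\cite{HN} describe the maximal submodule of a Verma module
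by means of a pairing on shuffle algebras. Levi and parabolic subalgebras of
$\Y(\mathfrak{gl}_n)$ were introduced by Brundan and Kleshchev~\cite{BK}; see
\cite{CJLM} for types $B$ and $C$, and Ilin and Rybnikov~\cite{IR} for $\Y(\lv)$ in
all types. Our Proposition~\ref{prop:exch} is modelled on relations of \cite{BK}
in type $A$.

\section{Definitions and preliminaries}\label{sec:def}

The algebra $\Y=\Y(\ag)$ has generators $e_i^{(r)},h_i^{(r)},f_i^{(r)}$ with
$i\in I$ and $r\geqslant0$. We put $h_i^{(-1)}=1$ and $h_i^{(r)}=0$ for $r<-1$, and
write $x_i^{+(r)}=e_i^{(r)}$, $x_i^{-(r)}=f_i^{(r)}$. The relations are
\begin{gather*}
[h_i^{(r)},h_j^{(s)}]=0,\qquad [e_i^{(r)},f_j^{(s)}]=\delta_{ij}h_i^{(r+s)},\\
[h_i^{(r+1)},x_j^{\pm(s)}]-[h_i^{(r)},x_j^{\pm(s+1)}]
=\pm d_{ij}\big(h_i^{(r)}x_j^{\pm(s)}+x_j^{\pm(s)}h_i^{(r)}\big),\qquad r\in\ZZ,\\
[x_i^{\pm(r+1)},x_j^{\pm(s)}]-[x_i^{\pm(r)},x_j^{\pm(s+1)}]
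=\pm d_{ij}\big(x_i^{\pm(r)}x_j^{\pm(s)}+x_j^{\pm(s)}x_i^{\pm(r)}\big),\\
{\rm Sym}_{r_1,\dots,r_m}\,\ad x_i^{\pm(r_1)}\cdots\ad x_i^{\pm(r_m)}\big(x_j^{\pm(s)}\big)=0,
\qquad i\ne j,\quad m=1-a_{ij}.
\end{gather*}
The generators with $r=0$ generate $\U(\ag)$, where
$\ag=\nn^-\oplus\hg\oplus\nn^+$. We fix root vectors $e_\alpha\in\nn^+$ and
$f_\alpha\in\nn^-$, equal to $e_i$ and $f_i$ for $\alpha=\alpha_i$. Let
$\Y^-,\Y^0,\Y^+$ be the subalgebras generated by the $f_i^{(r)}$, the $h_i^{(r)}$
and the $e_i^{(r)}$, respectively, and put $\B=\Y^-\Y^0$.

Filter $\Y$ by giving degree $r$ to the generators with superscript $r$.
Subalgebras carry the induced filtration. We use the Poincar\'e--Birkhoff--Witt
theorem of Levendorski\u\i~\cite{L1} in the following form; see also
\cite[Section~2]{GTL} and \cite[Section~2]{HZ}. One has $\gr\Y=\U(\ag[t])$, the
symbols of the generators being $e_it^r,h_it^r,f_it^r$, and
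\[
\gr\Y^\pm=\U(\nn^\pm[t]),\qquad \gr\Y^0=\U(\hg[t]).
\]
Moreover, $\B$ is defined by those relations above which do not involve the
$e_i^{(r)}$. Since the $f_it^r$ generate $\nn^-[t]$, an element of $\Y^-$ of degree
at most $d$ is a linear combination of monomials in the $f_i^{(r)}$ of total degree
at most $d$.

Put $h_i(u)=\sum_{r\in\ZZ}h_i^{(r)}u^{-r-1}$. The Verma module $M(\mu)$ is generated
by $1_\mu$ subject to $e_i^{(r)}1_\mu=0$ and $h_i(u)1_\mu=\mu_i(u)1_\mu$. The map
$\Y^-\to M(\mu)$, $y\mapsto y1_\mu$, is bijective.

For $g=\sum g_sx^s\in\CC[x]$ write $f_j[g]=\sum g_sf_j^{(s)}$, and extend this
notation coefficientwise to $g\in\CC[x]((u^{-1}))$. The same notation is used for
other families with a superscript $s$. Rational functions of $u$ are always
expanded at infinity. The relations give
\begin{equation}\label{hf}
\begin{aligned}
h_i(u)\,f_j[g]&=f_j[\rho_{ij}(u-x)\,g]\,h_i(u),\\
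h_i(u)\,e_j[g]&=e_j[\rho_{ij}(u-x)^{-1}g]\,h_i(u).
\end{aligned}
\end{equation}

The first lemma is a consequence of formulas in \cite{L2}; see also
\cite[Section~2]{GTL}.

\begin{lem}\label{lem:T}
For $i\in I$ and $m\geqslant0$ there is a linear combination $T_{i,m}$ of the
coefficients of the series $\log h_k(u)$, $k\in I$, such that
\[
[T_{i,m},f_j^{(s)}]=\delta_{ij}f_j^{(s+m)},\qquad
[T_{i,m},e_j^{(s)}]=-\delta_{ij}e_j^{(s+m)}.
\]
\end{lem}

\begin{proof}
By \eqref{hf}, the operator $\ad\log h_k(u)$ multiplies the argument of $f_j[g]$ by
$\log\rho_{kj}(u-x)$, and that of $e_j[g]$ by the negative of this series. Its
coefficient at $u^{-m-1}$ is $-2d_{kj}x^m$ plus lower powers of $x$. As the matrix
$(d_{kj})$ is invertible, the claim follows by induction on $m$.
\end{proof}

We shall need the commutator with $e_i^{(r)}$ for negative $r$ as well.

\begin{lem}\label{lem:der}
For $i\in I$ and $r\in\ZZ$ there is a derivation $\partial_i^{(r)}:\Y^-\to\B$ with
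$\partial_i^{(r)}f_j^{(s)}=\delta_{ij}h_i^{(r+s)}$.
\end{lem}

\begin{proof}
For $r\geqslant0$ take $\ad e_i^{(r)}$. Let $r<0$. The relations between the
$h_k^{(m)}$ and the $f_j^{(s)}$ are equivalent to the first line of \eqref{hf}. Hence
$\B$ has an automorphism $\theta$ which fixes $\Y^-$ pointwise and multiplies every
$h_k(u)$ by $1+u^{r}$. Then $\theta\circ\ad e_i-\ad e_i$ is the required derivation.
\end{proof}

Now fix $J\subset I$. Write $\ag=\ug^-\oplus\lv\oplus\ug^+$ with
$\ug^\pm\subset\nn^\pm$, and $\pg=\lv\oplus\ug^+$. Let $\Y_J^\pm$ be generated by
the $x_j^{\pm(r)}$ with $j\in J$. The Poincar\'e--Birkhoff--Witt theorem, applied
also to the simple ideals of $\lv$, gives $\gr\Y_J^\pm=\U((\nn^\pm\cap\lv)[t])$. The
subalgebras
\[
\Y(\lv)=\Y_J^-\,\Y^0\,\Y_J^+,\qquad \Y(\pg)=\Y_J^-\,\Y^0\,\Y^+
\]
therefore have associated graded algebras $\U(\lv[t])$ and $\U(\pg[t])$. Define the
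{\it level\/} of $\sum k_i\alpha_i$ to be $\sum_{i\notin J}k_i$. The algebra $\Y(\pg)$
is nonnegatively graded by level, and its component of level zero is $\Y(\lv)$. We
let the other components act on a $\Y(\lv)$-module $V$ by zero, and set
\[
\Ind V=\Y\ot_{\Y(\pg)}V.
\]

The component of $\ag$ of level $\pm1$ is $\mg^\pm=\bigoplus_{i\notin J}\mg_i^\pm$,
and it generates $\ug^\pm$. The vector $f_i$ is highest in $\mg_i^-$, and $e_i$ is
lowest in $\mg_i^+$. For $i\notin J$ and $j\in J$, the element $f_i^{(s)}$ is
annihilated by $\ad e_j$ and by $(\ad f_j)^{1-a_{ji}}$. So there is a unique
$\lv$-homomorphism $\mg^-\to\Y$, $F\mapsto F^{(s)}$, with $f_i\mapsto f_i^{(s)}$. The
element $F^{(s)}$ has symbol $Ft^s$. It lies in $\Y^-$, because $\mg^-$ is generated
from the $f_i$ by the operators $\ad f_j$, $j\in J$. The elements
$E^{(r)}\in\Y^+$ for $E\in\mg^+$ are defined in the same way.

Let $\Uc$ be the subalgebra of $\Y^-$ generated by all $F^{(s)}$. Then
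$\Uc=\bigoplus_{k\geqslant0}\Uc_k$, where the component $\Uc_k$ of level $-k$ is
spanned by the products of $k$ generators.

\begin{lem}\label{lem:U}
We have $\gr\Uc=\U(\ug^-[t])$. Multiplication gives isomorphisms of filtered spaces
\[
\Uc\ot\Y_J^-\cong\Y^-,\qquad \Uc\ot\Y_J^-\Y^0\cong\B,\qquad \Uc\ot\Y(\pg)\cong\Y.
\]
In particular, $\Ind V=\Uc\ot V$ and $M(\mu)=\Ind M_J(\mu)$.
\end{lem}

\begin{proof}
The algebra $\gr\Uc$ contains $\mg^-[t]$, and hence contains $\U(\ug^-[t])$. It lies
in $\U(\nn^-[t])$ and is stable under $\ad\lv$. So it is stable under a
representative $w$, in the Levi subgroup, of the longest element of the Weyl group
of $\lv$. Consequently,
\[
\gr\Uc\subset\U(\nn^-[t])\cap\U(w\nn^-[t])=\U(\ug^-[t]).
\]
The three multiplication maps are now bijective on the associated graded spaces.
\end{proof}

The elements $T_m=\sum_{i\notin J}T_{i,m}$ are central in $\Y(\lv)$. Therefore
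\begin{equation}\label{TF}
[T_m,F^{(s)}]=F^{(s+m)},\qquad F\in\mg^-,
\end{equation}
since both sides are $\lv$-equivariant in $F$ and agree on the $f_i$. Define a
surjection $\pi:(\mg^-)^{\ot k}[x_1,\dots,x_k]\to\Uc_k$ by
\[
\pi\big(x_1^{s_1}\cdots x_k^{s_k}\,X_1\ot\dots\ot X_k\big)=X_1^{(s_1)}\cdots X_k^{(s_k)}.
\]
By \eqref{TF}, it intertwines multiplication by $x_1^m+\dots+x_k^m$ with $\ad T_m$.
Thus $\Uc_k$ is a module over the ring $\Lambda_k$ of symmetric polynomials in
$x_1,\dots,x_k$, and $\pi$ is $\Lambda_k$-linear.

\section{Irreducibility criterion for the induced module}\label{sec:irr}

We unite the bases chosen in the Introduction into dual bases $E_1,\dots,E_\ell$ of
$\mg^+$ and $F_1,\dots,F_\ell$ of $\mg^-$, and define the $\ell\times\ell$ matrix $H(u)$
by \eqref{Hpq}.

A tensor product of two finite-dimensional simple $\lv$-modules is generated by the
product of a lowest and a highest vector. Hence $\mg^+\ot\mg^-$ is generated by the
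$e_i\ot f_k$ with $i,k\notin J$. For each $r\in\ZZ$ there is therefore at most one
$\lv$-homomorphism
\[
H^{(r)}:\mg^+\ot\mg^-\to\Y\qquad\text{with}\qquad H^{(r)}(e_i,f_k)=\delta_{ik}h_i^{(r)}.
\]
It exists: take $[E^{(r)},F]$ for $r\geqslant0$, the invariant form for $r=-1$, and
zero for $r<-1$. By uniqueness,
\begin{equation}\label{EF}
[E^{(r)},F^{(s)}]=H^{(r+s)}(E,F),\qquad r,s\geqslant0.
\end{equation}
We have $H_{pq}(u)=\sum_rH^{(r)}(E_p,F_q)\,u^{-r-1}$. It follows that $H(u)$ is block
diagonal with blocks $H_i(u)$, and that the entries of $H_i(u)$ lie in
$\ad\U(\lv)\,h_i(u)\subset\Y(\lv)[[u^{-1}]]$. Thus the condition of
Theorem~\ref{thm:ind} is equivalent to the following:
\begin{equation}\label{cond}
H(u)\,Q(u)\in V[u]^\ell\quad\text{for some nonzero }Q(u)\in V[u]^\ell.
\end{equation}
Note that $H(u)Q(u)\ne0$ automatically, since $H(u)=1+O(u^{-1})$.

We begin with the ``if'' part of the theorem.

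\begin{prop}\label{prop:if}
If $V$ is irreducible and \eqref{cond} holds, then $\Ind V$ has infinite length.
\end{prop}

\begin{proof}
Identify $V[u]^\ell$ with $\Uc_1\ot V$ by sending the column with entries
$Q_q(u)=\sum_sv_{q,s}u^s$ to $\zeta=\sum F_q^{(s)}\ot v_{q,s}$. By \eqref{EF},
$E_p^{(r)}\zeta$ is the coefficient of $u^{-r-1}$ in $\sum_qH_{pq}(u)Q_q(u)$. For the
column in \eqref{cond}, all the vectors $u^m\zeta$, $m\geqslant0$, are thus annihilated
by all $E_p^{(r)}$. The symbols of the $E_p^{(r)}$ generate $\ug^+[t]$, so
$\Y=\Uc\,\Y(\lv)+\sum\Y E_p^{(r)}$. Hence the submodule $K_m$ generated by $u^m\zeta$
meets $\Uc_1\ot V$ in $\Y(\lv)(u^m\zeta)$.

The dimension of $V$ is at most countable, so $T_1$ acts on $V$ by a scalar $c$. By
\eqref{TF}, multiplication by $u$ on $\Uc_1\ot V$ is the action of the central element
$T_1-c$ of $\Y(\lv)$. Therefore $K_{m+1}\subset K_m$ and
$K_m\cap(\Uc_1\ot V)=u^m\,\Y(\lv)\zeta$. These subspaces of $V[u]^\ell$ are distinct,
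as one sees from the least order of vanishing at $u=0$.
\end{proof}

For the converse we shall factor the action of the $E_p^{(r)}$ on $\Uc\ot V$ into an
operator on $\Uc$ and the matrix $H(u)$ acting on $V$. This takes several steps.

\begin{lem}\label{lem:nabla}
For each $p$ there is a derivation $\nabla_p:\Uc\to\Y((u^{-1}))$ with
$\nabla_pF_q^{(s)}=u^sH_{pq}(u)$. For $r\geqslant0$ the coefficient of $u^{-r-1}$ in
$\nabla_py$ is $[E_p^{(r)},y]$.
\end{lem}

\begin{proof}
Fix $r\in\ZZ$, and consider the subspace of those $E\in\mg^+$ for which
$F^{(s)}\mapsto H^{(r+s)}(E,F)$ extends to a derivation $\Uc\to\Y$. It is an
$\lv$-submodule: if $\nabla$ corresponds to $E$ and $z\in\lv$, then $[\ad z,\nabla]$
corresponds to $[z,E]$. It contains $e_i$ for $i\notin J$, because
\[
\partial_i^{(r)}F^{(s)}=H^{(r+s)}(e_i,F).
\]
Indeed, as functions of $F$, both sides commute with $\ad f_j$ for $j\in J$, and they
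agree on the $f_k$ with $k\notin J$. So the subspace is all of $\mg^+$. Take $E=E_p$,
multiply the derivation by $u^{-r-1}$ and sum over $r$. The last assertion follows
from \eqref{EF}.
\end{proof}

\begin{lem}\label{lem:inj}
If $k\geqslant1$ and $y\in\Uc_k$ commutes with $\mg^+$, then $y=0$.
\end{lem}

\begin{proof}
Suppose $y\ne0$. Take its symbol in $\U(\ug^-[t])$, and then the leading term
$\sigma\in{\rm S}(\ug^-[t])$ of that symbol for the standard filtration of the
enveloping algebra. As an element of ${\rm S}(\ag[t])$, it is $\ug^+$-invariant. For
each $e_\alpha\in\ug^+$ we get
\[
\sum_{\beta,s}\,[e_\alpha,f_\beta]t^s\,\frac{\partial\sigma}{\partial(f_\beta t^s)}=0.
\]
Only the terms with $\beta=\alpha$ involve variables from $\hg[t]$, and the elements
$[e_\alpha,f_\alpha]t^s$ are linearly independent. So all partial derivatives of
$\sigma$ vanish. This is impossible, as $\sigma$ has nonzero weight.
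\end{proof}

The main step is an exchange relation whose coefficients are rational and do not
depend on the row index of $H(u)$.

\begin{prop}\label{prop:exch}
There are polynomials $\delta$ and $B^{qc}_{q'c'}$ in $\CC[u,x]$, with $\delta$ monic
in $u$, such that for all $p,q,c$ and all $g\in\CC[x]((u^{-1}))$
\begin{equation}\label{exch}
H_{pq}(u)\,F_c[g]=\sum_{q',c'}F_{c'}\big[\delta^{-1}B^{qc}_{q'c'}\,g\big]\,H_{pq'}(u).
\end{equation}
\end{prop}

\begin{proof}
Let $\Mc$ be the set of elements $A=\sum A_{qc}\,F_q\ot F_c$ of
$(\mg^-\ot\mg^-)[u,x]$ for which there exist $B_{qc}\in\CC[u,x]$ such that
\begin{equation}\label{AB}
\sum_{q,c}H_{pq}(u)\,F_c[A_{qc}\,g]=\sum_{q,c}F_c[B_{qc}\,g]\,H_{pq}(u)
\end{equation}
for all $p$ and all $g\in\CC[u,x]$. This is a $\CC[u,x]$-submodule.

Suppose that $G=\sum G_{qc}(x_1,x_2)\,F_q\ot F_c$ lies in $\ker\pi$. Applying
$\nabla_p$ to $\pi(G)=0$ gives \eqref{AB} with $g=1$ and
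\[
A_{qc}=G_{qc}(u,x),\qquad B_{qc}=-G_{cq}(x,u).
\]
Since $\pi$ is $\Lambda_2$-linear, we may replace $G$ by $(x_1+x_2)^mG$. This gives
\eqref{AB} for the same $A_{qc},B_{qc}$ and $g=(u+x)^m$. These powers span $\CC[u,x]$
over $\CC[u]$, so $G(u,x)\in\Mc$.

Now fix $q$ and $c$, and for $m=0,1$ put
\[
G_m=(x_1-x_2)\big(x_1^m\,F_q\ot F_c+x_2^m\,F_c\ot F_q\big).
\]
The element
\[
\pi(G_m)=[F_q^{(m+1)},F_c^{(0)}]-[F_q^{(m)},F_c^{(1)}]\in\Uc_2
\]
has degree at most $m$, because both commutators have the image $[F_q,F_c]t^{m+1}$
in degree $m+1$ of $\gr\Y$. By Lemma~\ref{lem:U}, $\gr\Uc_2$ is spanned by products of
two elements of $\mg^-[t]$. Hence $\pi(G_m)=\pi(G_m')$ for some $G_m'$ of total degree
at most $m$ in $x_1,x_2$. It follows that $\Mc$ contains
\[
(G_1-G_1')(u,x)-x\,(G_0-G_0')(u,x)=(u-x)^2\,F_q\ot F_c+(\text{terms of degree}\leqslant1).
\]
As $q$ and $c$ vary, these elements form the columns of a square matrix over
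$\CC[u,x]$ whose determinant $\delta$ is monic in $u$. Multiplying by the adjugate
matrix, we find that $\delta\,F_q\ot F_c\in\Mc$ for all $q,c$. The corresponding
identities \eqref{AB} extend coefficientwise to $g\in\CC[x]((u^{-1}))$. It remains to
replace $g$ by $\delta^{-1}g$.
\end{proof}

\begin{cor}\label{cor:fact}
Let $k\geqslant1$ and $\Delta(u)=\prod_{a=1}^{k-1}\delta(u,x_a)\in\Lambda_{k-1}[u]$. For
every nonzero $y\in\Uc_k$ there are series $D_q(y)\in\Uc_{k-1}((u^{-1}))$, not all zero,
such that for all $p$ and $q$
\[
\nabla_py=\sum_{q'}D_{q'}(y)\,H_{pq'}(u),\qquad \Delta(u)\cdot D_q(y)\in\Uc_{k-1}[u].
\]
\end{cor}

\begin{proof}
Write $y$ as a combination of products of $k$ generators. Apply the Leibniz rule and
use \eqref{exch} to move the entries of $H(u)$ to the right. The coefficients that
arise do not depend on $p$. Each of the remaining $k-1$ factors is crossed at most
once, so $D_q(y)$ has the form $\pi(\Delta(u)^{-1}G)$ with $G$ polynomial in
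$u,x_1,\dots,x_{k-1}$. If all $D_q(y)$ vanished, then $y$ would commute with $\mg^+$ by
Lemma~\ref{lem:nabla}, contrary to Lemma~\ref{lem:inj}.
\end{proof}

Since $V$ generates $\Ind V$, the next proposition gives the ``only if'' part and
finishes the proof of Theorem~\ref{thm:ind}.

\begin{prop}\label{prop:onlyif}
Let $V$ be any $\Y(\lv)$-module. If $\Ind V$ has a nonzero submodule $K$ with
$K\cap V=0$, then \eqref{cond} holds.
\end{prop}

\begin{proof}
The $E_p^{(r)}$ map $\Uc_k\ot V$ to $\Uc_{k-1}\ot V$. Applying them repeatedly, we find
a nonzero vector of $K$ annihilated by all of them. It has a nonzero component
$\zeta\in\Uc_k\ot V$ with $k\geqslant1$, and $\zeta$ is again annihilated by all
$E_p^{(r)}$. Write $\zeta=\sum_ay_a\ot v_a$ with $y_a\ne0$ and the $v_a$ linearly
independent. By Lemma~\ref{lem:nabla} and Corollary~\ref{cor:fact}, for $r\geqslant0$
the coefficient of $u^{-r-1}$ in
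\begin{equation}\label{ser}
\sum_{a,q}D_q(y_a)\ot H_{pq}(u)\,v_a
\end{equation}
is $E_p^{(r)}\zeta=0$. So \eqref{ser} is a polynomial in $u$ for every $p$.

As $\Delta(u)$ is monic, some polynomial $\Delta(u)\cdot D_q(y_1)$ is nonzero. Choose a
linear functional $\lambda$ on $\Uc_{k-1}$ which does not annihilate it, and set
\[
Q_q(u)=\sum_a\lambda\big(\Delta(u)\cdot D_q(y_a)\big)\,v_a\in V[u].
\]
Then $Q(u)\ne0$. Applying $\Delta(u)$ and then $\lambda$ to the first tensor factor of
\eqref{ser} shows that $\sum_qH_{pq}(u)Q_q(u)$ is a polynomial for every $p$.
\end{proof}

\begin{cor}\label{cor:locfin}
Let $V$ be an irreducible $\Y(\lv)$-module on which $\Y^0$ acts locally finitely. Let
$v_0\in V$ be any common eigenvector, with $h_i(u)v_0=\mu_i(u)v_0$. Then $\Ind V$ is
irreducible if and only if $J(\mu)\subset J$.
\end{cor}

\begin{proof}
Fix $i\notin J$. Let $V'$ be the space of $v\in V$ such that $\mu_i(u)^{-1}h_i(u)v$
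lies in $V\ot\CC(u)$. It contains $v_0$ and is $\Y^0$-stable. Take $v\in V'$ and
$j\in J$. The spaces $W=\Y^0v$ and $W'=\Y^0f_jW$ are finite-dimensional. If $\chi(x)$
is the characteristic polynomial of $\ad T_{j,1}$ on $\Hom(W,W')$, then
$f_j[\chi g]W=0$ for all $g$. Modulo $\chi(x)$, the series $\rho_{ij}(u-x)$ is congruent
to an element of $\CC(u)[x]$. So \eqref{hf} gives $f_j^{(s)}v\in V'$. In the same way
$e_j^{(s)}v\in V'$, and hence $V'=V$.

The entries of $H_i(u)$ lie in $\ad\U(\lv)\,h_i(u)$. Thus $\mu_i(u)^{-1}H_i(u)$ takes
every nonzero polynomial column to a nonzero column with entries in $V\ot\CC(u)$. So
\eqref{HQP} has a nonzero solution exactly when $\mu_i(u)$ is rational.
\end{proof}

\section{Submodules of the Verma module}\label{sec:sub}

Put $M=M(\mu)$. For $\beta=\sum k_i\alpha_i$ with $k_i\in\ZZ_{\geqslant0}$, let $M_\beta$
be the weight subspace whose weight is that of $1_\mu$ minus $\beta$. We use the same
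notation for subquotients. We say that $\beta$ is {\it supported on\/} $J$ if $k_i=0$
for $i\notin J$. The module $M_J(\mu)$ is the sum of the $M_\beta$ over such $\beta$.

For a word $\ib=(i_1,\dots,i_k)$ with $\alpha_{i_1}+\dots+\alpha_{i_k}=\beta$ define
\[
\pi_\ib:\CC[x_1,\dots,x_k]\to M_\beta,\qquad
x_1^{s_1}\cdots x_k^{s_k}\mapsto f_{i_1}^{(s_1)}\cdots f_{i_k}^{(s_k)}1_\mu,
\]
and give $x_a$ the colour $i_a$. The images of these finitely many maps span $M_\beta$.
Let $R_\beta$ be the ring of polynomials in $k_i$ variables of colour $i$, $i\in I$,
which are symmetric in the variables of each colour. By \eqref{hf},
\begin{equation}\label{hact}
h_i(u)\,\pi_\ib(g)=\pi_\ib\Big(g\,\mu_i(u)\prod_{a=1}^k\rho_{i\,i_a}(u-x_a)\Big).
\end{equation}
So $\Y^0$ acts on $M_\beta$ through a homomorphism $\Y^0\to R_\beta$. This homomorphism
is surjective, since the image of $T_{i,m}$ is the $m$-th power sum of colour $i$ plus
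a constant. Thus $M_\beta$ is a finitely generated $R_\beta$-module, the maps $\pi_\ib$
are $R_\beta$-linear, and the $\Y^0$-submodules of $M_\beta$ are its $R_\beta$-submodules.

For $r\in\ZZ$ define operators on $M$ by $\te_i^{\,(r)}(y1_\mu)=(\partial_i^{(r)}y)1_\mu$,
$y\in\Y^-$, and put $\te_i(u)=\sum_r\te_i^{\,(r)}u^{-r-1}$. For $r\geqslant0$ the operator
$\te_i^{\,(r)}$ is the action of $e_i^{(r)}$. We have
\begin{equation}\label{leib}
\te_i^{\,(r)}(yv)=(\partial_i^{(r)}y)\,v+y\,\te_i^{\,(r)}v,\qquad y\in\Y^-,\quad v\in M.
\end{equation}
Together with \eqref{hact} this gives
\begin{equation}\label{eact}
\te_i(u)\,\pi_\ib(g)=\mu_i(u)\sum_{a:\ i_a=i}\pi_{\ib\setminus a}
\Big(g|_{x_a=u}\prod_{c>a}\rho_{i\,i_c}(u-x_c)\Big),
\end{equation}
where $\ib\setminus a$ is $\ib$ with the $a$-th letter removed. In particular, if
$k_i>0$, then
\begin{equation}\label{denom}
\Delta_i(u)\,\te_i(u)\,M_\beta\subset\mu_i(u)\,M_{\beta-\alpha_i}[u],
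\end{equation}
where $\Delta_i(u)=\prod_c(u-x_c+d_{i\,i_c})\in R_{\beta-\alpha_i}[u]$ is the product over
all variables of $R_{\beta-\alpha_i}$. If $k_i=0$, then $\te_i(u)M_\beta=0$.

The next proposition is stated in a form which also covers shifted Yangians. The use
of large $r$ at the end of its proof follows \cite[Proposition~3.10]{BFM}.

\begin{prop}\label{prop:gen}
Suppose that $J\supset J(\mu)$ and $r_0\geqslant1$. Let $K$ be a $\B$-submodule of $M$
stable under all $e_k^{(r)}$ with $k\in I$ and $r\geqslant r_0$. Then $K=\Y^-K_0$, where
$K_0=K\cap M_J(\mu)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:U}, $\Y^-K_0=\Uc\ot K_0$. This is a $\B$-submodule. By \eqref{leib} it is
stable under the $e_k^{(r)}$ with $r\geqslant r_0$. It is also stable under all
$\te_i^{\,(r)}$ with $i\notin J$, since these annihilate $M_J(\mu)$. So all these operators
act on
\[
X=M/\Y^-K_0=\Uc\ot V,\qquad V=M_J(\mu)/K_0.
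\]
The image of $K$ in $X$ meets $V$ trivially. Suppose that it is nonzero, and take a
nonzero vector $\zeta\in X_\beta$ in it with $\beta$ of least height. Then
\begin{equation}\label{sing}
e_k^{(r)}\zeta=0,\qquad k\in I,\quad r\geqslant r_0.
\end{equation}
We shall reach a contradiction by showing that $\zeta\in V$.

First we claim that
\begin{equation}\label{full}
\te_i(u)\,\zeta=0,\qquad i\notin J.
\end{equation}
We may assume $k_i>0$. By \eqref{denom}, $\Delta_i(u)\te_i(u)\zeta=\mu_i(u)w(u)$ with
$w(u)\in X[u]$. By \eqref{sing}, $u^{r_0}\mu_i(u)w(u)$ is a polynomial. As $\mu_i(u)$ is not
rational, this forces $w(u)=0$. Since $\Delta_i(u)$ is monic, \eqref{full} follows.

Filter $X$ by giving $y\ot v$ the degree of $y\in\Uc$. By Lemma~\ref{lem:U}, $X$ is a
filtered $\B$-module. The space $\gr X=\U(\ug^-[t])\ot V$ is a module over
$(\nn^-\oplus\hg)[t]$, and the elements of this Lie algebra lying in $\lv[t]$ preserve $V$.
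Let $d$ be the degree of $\zeta$, and let $\sigma\in{\rm S}(\ug^-[t])\ot V$ be the leading
term of its symbol for the standard filtration of the enveloping algebra. It suffices to
show that all partial derivatives of $\sigma$ vanish.

Let $i\notin J$ and $s\geqslant0$. The derivation $\partial_i^{(-s-1)}$ sends $f_i^{(s')}$ to
$0$ if $s'<s$, to $1$ if $s'=s$, and to an element of degree $s'-s-1$ if $s'>s$. So it lowers
degrees by at least $s$. The induced derivation of $\U(\nn^-[t])$, of degree $-s$, sends
$f_it^s$ to $1$ and every other $f_\alpha t^{s'}$ to $0$. Hence \eqref{leib} and \eqref{full}
give $\partial\sigma/\partial(f_it^s)=0$.

Now consider the component of degree $d+r$ in \eqref{sing}. The second term of \eqref{leib}
has degree at most $d$ and does not contribute. In the first term, a factor $f_\alpha t^s$ is
replaced by $[e_k,f_\alpha]t^{r+s}$. If this lies in $\lv[t]$, then moving it to the right
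produces only shorter monomials. Therefore
\[
\sum_{\alpha,s}\,[e_k,f_\alpha]t^{r+s}\,\frac{\partial\sigma}{\partial(f_\alpha t^s)}=0,
\]
where $\alpha$ runs over the roots with $0\ne[e_k,f_\alpha]\in\ug^-$. For large $r$ the first
factors are nonzero multiples of distinct variables which do not occur in $\sigma$. So every
derivative in the sum vanishes.

Finally, every nonsimple root $\alpha$ of $\ug^+$ occurs in this sum for some $k$. If its level
is at least $2$, take any $k$ with $[e_k,f_\alpha]\ne0$. If its level is $1$, then $f_\alpha$
lies in some $\mg_i^-$ and is not the highest vector, so $[e_k,f_\alpha]\ne0$ for some
$k\in J$. Thus $\sigma$ is constant and $\zeta\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lat}]
A $\Y(\lv)$-submodule $K_0$ of $M_J(\mu)$ generates the submodule $\Ind K_0=\Uc\ot K_0$ of $M$,
whose intersection with $M_J(\mu)$ is $K_0$. So (i) implies (ii) by
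Proposition~\ref{prop:gen}. If (ii) holds, the inverse map is $\Ind$. It takes the maximal
submodule to the maximal submodule, which gives (iii).

If (i) fails, choose $i\notin J$ and a nonzero polynomial $Q$ such that $Q(u)\mu_i(u)$ is a
polynomial. By \eqref{eact}, the vector $f_i[Q(x)]1_\mu$ is annihilated by all $e_k^{(r)}$. Its
image in $\Ind L_J(\mu)=\Uc\ot L_J(\mu)$ is nonzero and generates a proper submodule, so (iii)
fails.
\end{proof}

\begin{cor}\label{cor:wt}
A nonzero weight subspace $L(\mu)_\beta$ is finite-dimensional if and only if $\beta$ is
supported on $J(\mu)$.
\end{cor}

\begin{proof}
Take $J=J(\mu)$, so that $L=L(\mu)$ equals $\Uc\ot L_J(\mu)$. All nonzero weight subspaces of
$\Uc$ other than $\CC$ are infinite-dimensional. This proves the ``only if'' part.

Let $\beta\ne0$ be supported on $J$. By induction on the height, the spaces
$L_{\beta-\alpha_i}$ are finite-dimensional. Clear the denominator of $\mu_i(u)$ in
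\eqref{denom} and take the determinant of $\Delta_i(u)$ on $L_{\beta-\alpha_i}$. This shows that
the maps $e_i^{(r)}:L_\beta\to L_{\beta-\alpha_i}$ satisfy a scalar linear recurrence in $r$.
Their common kernel over all $i$ and $r$ is zero, so finitely many of them already have zero
common kernel.
\end{proof}

The next lemma is a form of the injectivity of the shuffle realization of $\Y^-$; see
\cite{HT} and the references there. We include a short proof.

\begin{lem}\label{lem:tf}
The $R_\beta$-module $M_\beta$ is torsion-free.
\end{lem}

\begin{proof}
We use induction on the height of $\beta$, the case $\beta=0$ being trivial. Suppose that
$g\zeta=0$ with $0\ne g\in R_\beta$ and $\zeta=y1_\mu$, $y\in\Y^-$. If $k_i>0$, then
\eqref{eact} gives $g'(u)\,\te_i(u)\zeta=0$, where $g'(u)\in R_{\beta-\alpha_i}[u]$ is obtained
from $g$ by renaming one variable of colour $i$ as $u$. Comparing leading coefficients and
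using the induction hypothesis, we get $\te_i(u)\zeta=0$. This also holds if $k_i=0$.

By \eqref{hf} we can write $\sum_r(\partial_i^{(r)}y)u^{-r-1}=y_i(u)h_i(u)$ with
$y_i(u)\in\Y^-((u^{-1}))$. Then $\mu_i(u)y_i(u)1_\mu=0$, so $y_i(u)=0$ and $[e_i,y]=0$ for all
$i$. Lemma~\ref{lem:inj} with $J=\varnothing$ gives $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}\,{\rm(i)} and {\rm(ii)}]
By Lemma~\ref{lem:tf}, the only eigenvectors of $\Y^0$ in $M$ are the multiples of $1_\mu$.
This proves (ii).

Put $J=J(\mu)$, and let $L=K/K'$ be an irreducible subquotient of $M$. By
Theorem~\ref{thm:lat}, $K$ is generated by $K\cap M_J(\mu)$. So $L_\beta\ne0$ for some $\beta$
supported on $J$. Choose such a $\beta$ of least height. Then all $e_i^{(r)}$ annihilate
$L_\beta$, and every $R_\beta$-submodule $S\subset L_\beta$ satisfies $(\Y S)_\beta=S$. Hence
$L_\beta$ is a simple $R_\beta$-module. It is therefore one-dimensional and given by evaluation
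at a point $(z_1,\dots,z_k)$. By \eqref{hact}, $L\cong L(\nu)$ with $\nu$ as in \eqref{nu}.

Conversely, let $\nu$ be given by \eqref{nu} with $k\geqslant1$, and put
$\beta=\alpha_{i_1}+\dots+\alpha_{i_k}$. For $j\in J$ let $Q_j(u)$ be a denominator of
$\mu_j(u)$. Set
\[
\Pi=\prod_aQ_{i_a}(x_a)\prod_{a\ne c}(x_a-x_c+d_{i_ai_c})\in R_\beta,\qquad S=\Pi\,M_\beta.
\]
By \eqref{eact}, $\te_i(u)S\subset M[u]$ for every $i$. So $S$ is annihilated by all
$e_i^{(r)}$, and $(\Y S')_\beta=S'$ for every $R_\beta$-submodule $S'\subset S$.

Let $\mathfrak z\subset R_\beta$ be the maximal ideal of the point $(z_1,\dots,z_k)$. By
Lemma~\ref{lem:tf}, the finitely generated modules $S_m=\mathfrak z^mS$ are nonzero and
torsion-free. So $S_{m+1}\ne S_m$ by Nakayama's lemma. Choose a subspace $S_m'$ of codimension
one in $S_m$ containing $S_{m+1}$. Then $\Y S_m/\Y S_m'$ is a nonzero highest weight module of
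highest weight $\nu$. Thus $L(\nu)$ is a subquotient of $\Y S_m/\Y S_{m+1}$ for every
$m\geqslant0$.
\end{proof}

\section{Ascending chains of submodules}\label{sec:acc}

We deduce Theorem~\ref{thm:sub}(iii) from a statement about the polynomial ring
${\rm S}={\rm S}(\nn^-[t])$ in the variables $y_{\alpha,r}=f_\alpha t^r$. Let $\hgt\alpha$ be the
height of $\alpha$. Define commuting derivations $\vartheta_m$ of ${\rm S}$ by
\[
\vartheta_m\,y_{\alpha,r}=(\hgt\alpha)\,y_{\alpha,r+m},\qquad m\geqslant1.
\]

We use Higman's lemma~\cite{H} for the alphabet $\ZZ_{\geqslant0}^N$ with the componentwise
order. It says that every infinite sequence of finite words contains a word $c_0\dots c_l$ and
a later word $c'_0\dots c'_{l'}$ such that $c_s\leqslant c'_{\phi(s)}$ for all $s$, with $\phi$
strictly increasing. Its application to leading monomials is the method of Cohen~\cite{C};
see also \cite{Dr}. To use it here, we must show that the $\vartheta_m$ produce the necessary
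shifts of leading monomials, although the heights are unequal.

\begin{prop}\label{prop:acc}
The ideals of ${\rm S}$ stable under all $\vartheta_m$ satisfy the ascending chain condition.
\end{prop}

\begin{proof}
Such ideals are stable under the coefficients $\Phi_k$ of the algebra homomorphism
\[
\Phi(z)=\sum_{k\geqslant0}\Phi_kz^k=\exp\sum_{m\geqslant1}\frac{(-1)^{m-1}}{m}z^m\vartheta_m,
\qquad
\Phi(z)\,y_{\alpha,r}=\sum_{j=0}^{\hgt\alpha}\binom{\hgt\alpha}{j}z^jy_{\alpha,r+j}.
\]
Call $r/\hgt\alpha$ the {\it slope\/} of $y_{\alpha,r}$. Order the variables by slope, breaking
ties by a fixed order of the positive roots. Order the monomials lexicographically, so that
the largest variable with different exponents decides. This is a well-ordering compatible with
multiplication. The substitution $\tau:y_{\alpha,r}\mapsto y_{\alpha,r+\hgt\alpha}$ increases
slopes by $1$ and is strictly order preserving.

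Fix an integer $s\geqslant0$. Write every monomial as $b=b^+b^-$, where $b^+$ collects the
factors of slope at least $s$. Let $a$ be the leading monomial of $g\in{\rm S}$, and let $k$ be
the sum of the heights of the factors of $a^+$. We claim that the leading monomial of
$\Phi_kg$ is
\[
\tau_s(a):=\tau(a^+)\,a^-.
\]

Indeed, let $b\leqslant a$ be a monomial of $g$, so that $b^+\leqslant a^+$. A term $b'$ of
$\Phi_kb$ is obtained by replacing each factor $y$ of $b$ by a variable between $y$ and
$\tau(y)$, the second indices being increased by $k$ in total. The factors coming from $b^-$
have slope less than $s+1$. Hence the part of $b'$ of slope at least $s+1$ is at most
$\tau(b^+)\leqslant\tau(a^+)$. If it is smaller than $\tau(a^+)$, then $b'<\tau_s(a)$. Otherwise
$b^+=a^+$, and every factor $y$ of $b^+$ has been replaced by $\tau(y)$. This uses up the whole
increase $k$, so $b'=\tau(a^+)b^-$, with coefficient $1$. In this case $b'\leqslant\tau_s(a)$,
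with equality exactly when $b=a$. The claim follows.

Thus the set of leading monomials of a stable ideal is closed under all $\tau_s$ and under
multiplication by monomials. Encode a monomial by the word $c_0c_1\dots c_l$, where $c_s$ is the
vector of exponents of the variables $y_{\alpha,\,s\hgt\alpha+j}$, $0\leqslant j<\hgt\alpha$. The
letters lie in $\ZZ_{\geqslant0}^N$ with $N=\sum_\alpha\hgt\alpha$, and $\tau_s$ inserts a zero
letter in position $s$.

Suppose that $I_1\subsetneq I_2\subsetneq\cdots$ are stable ideals. Since the monomials are
well-ordered, we can choose a leading monomial $a_n$ of $I_{n+1}$ which is not a leading
monomial of $I_n$. By Higman's lemma, for some $m<n$ the monomial $a_n$ is obtained from $a_m$ by
operations $\tau_s$ followed by multiplication by a monomial. Then $a_n$ is a leading monomial of
$I_{m+1}\subset I_n$, a contradiction.
\end{proof}

The following corollary completes the proof of Theorem~\ref{thm:sub}.

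\begin{cor}\label{cor:noeth}
The module $M(\mu)$ is Noetherian over $\B$, and hence over $\Y(\ag)$.
\end{cor}

\begin{proof}
Put $T_m=\sum_{i\in I}T_{i,m}$. Since $1_\mu$ is an eigenvector of $T_m$, a $\B$-submodule of
$M(\mu)\cong\Y^-$ is a left ideal stable under all $\ad T_m$. The derivation $\ad T_m$ raises
degrees by at most $m$. The induced derivation of $\U(\nn^-[t])$ sends $f_it^r$ to $f_it^{r+m}$,
and hence $f_\alpha t^r$ to $(\hgt\alpha)f_\alpha t^{r+m}$. Passing to the associated graded space
twice, we obtain an ideal of ${\rm S}$ stable under the $\vartheta_m$. Both filtrations are
exhaustive and bounded below, so strict inclusions are preserved. Now apply
Proposition~\ref{prop:acc}.
\end{proof}

\begin{remark}\label{rem:shift}
For $\kappa\in\ZZ^I$ the shifted Yangian $\Y_\kappa(\ag)$ is defined by the relations of
Section~\ref{sec:def}, except that $h_i(u)$ is a Laurent series with leading term $u^{\kappa_i}$.
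It has a triangular decomposition, and its subalgebra generated by the $h_i^{(r)}$ and
$f_i^{(r)}$ is isomorphic to $\B$, with $h_i(u)$ corresponding to $u^{\kappa_i}h_i(u)$; see
\cite{FKPRW} and \cite[Section~2.1]{HZ}. So its Verma module with highest weight
$(u^{\kappa_i}\mu_i(u))_{i\in I}$ is $M(\mu)$ as a $\B$-module. The generator $e_i^{(r)}$ acts as
$\te_i^{\,(r+\kappa_i)}$, because both operators annihilate $1_\mu$ and have the same commutators
with the $f_j^{(s)}$.

Proposition~\ref{prop:gen}, with $r_0$ large, therefore applies to every
$\Y_\kappa(\ag)$-submodule. Lemma~\ref{lem:tf} and Corollary~\ref{cor:noeth} concern only the action
of $\B$. In the remaining arguments one takes denominators of $u^{\kappa_i}\mu_i(u)$ in place of
those of $\mu_i(u)$. Hence Theorems~\ref{thm:lat} and~\ref{thm:sub} hold for $\Y_\kappa(\ag)$. Our
proof of Theorem~\ref{thm:ind} uses the inclusion $\lv\subset\Y(\ag)$, and we do not claim that
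theorem for shifted Yangians.
\end{remark}

\end{document}
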